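\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathbf I}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp Regularity of the Law of the Supremum for L\'evy Processes with Infinite Activities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In this paper, we determine how regular the law of the supremum $M(t)$ of a L\'evy process is away from the origin.
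We prove upper and lower bounds on its concentration function, in a form that covers every L\'evy process with infinite activities.
When the transition densities blow up at most polynomially in time, the bounds give a necessary and sufficient condition for $M(t)$ to have a bounded density.
This condition can fail: there are processes with smooth bounded transition densities whose supremum has a density that is unbounded on every interval.
For a symmetric process with exponent $\psi$, the density is bounded if $\int(1+\psi)^{-3/2}<\infty$, and this test is also necessary when the L\'evy measure has an atom.
Finally, we show that the smoothness of the density at a level grows linearly with the number of irregular jumps needed to reach that level.
In particular, the process and its supremum have a $C^\infty$ joint density in the tempered stable, normal inverse Gaussian and Meixner models.
\end{abstract}

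\section{Introduction}

In this paper, we study the continuity of the law of $M(t)=\sup_{s\le t}X(s)$, where $X$ is a real L\'evy process with infinite activities.
The central quantity is
\begin{equation}\label{eq:omega}
\omega(x_0,\delta)=\sup_{x\ge x_0}\P\big(M(t)\in[x,x+\delta]\big),\qquad x_0>0,\quad \delta\in(0,1].
\end{equation}
It controls how often an approximation of $M(t)$ with accuracy $\delta$ falls on the wrong side of a barrier.
Write $\psi$ for the characteristic exponent of $X$ and $\nu$ for its L\'evy measure.
Our findings are as follows.
\begin{itemize}
\item
\emph{A characterization.}
Up to two remainder terms, $\omega$ is bounded above and below by the concentration function of a sum of three independent variables: the position of $X$ at an exponential time, one upward jump, and the supremum at an exponential time (Theorem~\ref{thm:main}).
If the transition densities are $O(t^{-\lambda})$ for some $\lambda$, the remainders are $O(\delta)$.
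This yields a necessary and sufficient condition for the law of $M(t)$ to be Lipschitz or H\"older continuous away from zero (Theorem~\ref{thm:iff}).

\item
\emph{A threshold.}
Regularity of $X(t)$ does not pass to $M(t)$.
For symmetric processes, $\omega=O(\delta)$ whenever $\int(1+\psi)^{-3/2}<\infty$, and the converse holds if $\nu$ has an atom above $x_0$ (Theorem~\ref{thm:universal}).
Thus the critical index for symmetric stable-like processes is $2/3$.
Below it, the density of $M(t)$ can be unbounded on every interval (Proposition~\ref{prop:stable}).

\item
\emph{A hierarchy of smoothness.}
Suppose that $\Re\psi(z)$ grows at least like $|z|^\alpha$, that $\P(X(s)>0)\to\rho$ as $s\downarrow0$, and that $\nu$ is smooth above some level $b$.
Near $a>0$, the density of $M(t)$ is of class $C^\gamma$ for every $0<\gamma<\alpha(\lceil a/b\rceil+\rho)-1$ (Theorem~\ref{thm:smooth}).
If $\nu$ is smooth on $(0,\infty)$, the density is $C^\infty$.
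\end{itemize}

The question comes from rare-event simulation.
Wang and Rhee \cite{WR} construct strongly efficient estimators for the probability that a heavy-tailed L\'evy process exceeds a level $na$ while its jumps stay below $nb$.
They identify bounds on $\P(M(t)\in[x,x+\delta])$ as the main analytic obstacle and note that the basic questions about such bounds are open.
They get around the obstacle by assuming that the law of $X(t)$ is Lipschitz, which gives an estimate sufficient for their algorithm.
Conditions on the law of $M(t)$ near the barrier are also imposed in the analysis of multilevel and stick-breaking schemes \cite{GX,GMU}.
Our results show exactly what the Lipschitz assumption of \cite{WR} implies for $M(t)$.
They also show that the integer $\lceil a/b\rceil$, which determines the decay rate of the rare event in \cite{RBZ,WR}, governs the smoothness of the supremum at level $a$.

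Earlier work on the law of $M(t)$ is of three kinds.
First, for general processes, Chaumont \cite{Cha} characterizes absolute continuity, and Kwa\'snicki, Ma\l ecki and Ryznar \cite{KMR} estimate the distribution function.
Second, Chaumont and Ma\l ecki \cite{CM16,CM21} describe the asymptotic behavior of the density.
They also prove, for processes with bounded transition densities and regular half-lines, that its continuity at a point is equivalent to continuity of the derivative of the ladder renewal function.
This is the closest general result, but it leaves open when either property holds.
Third, there are results for particular classes, such as jump diffusions \cite{CPN} and stable processes \cite{DS}.
For stable processes, smoothness of the joint density of $(X(t),M(t))$ is proved in \cite{GKM}.
Atoms of a L\'evy measure are also known to limit the smoothness of related functions: see \cite{CKS} for scale functions, and \cite{DoS} for potential densities of subordinators with drift, where a hierarchy indexed by the number of atomic jumps appears.
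To our knowledge, neither a criterion for boundedness of the density of $M(t)$ nor the exponents above were known.

The proof of Theorem~\ref{thm:main} stops the path at a sequence of randomly chosen levels.
Averaged over the level, the law of a first passage has the explicit form given in Lemma~\ref{lem:kendall}.
This identity is a limiting case of the Pecherskii--Rogozin formula \cite{PR}; see also \cite{AC}.
We combine it with the M.~Riesz theorem to show that each passage made by small jumps gains, in an $L^p$ sense, a factor $|1+\psi|^{-1/2}$ in Fourier space.
Many such passages are needed to reach $x_0$, so the leading singularities come from large jumps.
The proof of Theorem~\ref{thm:smooth} uses the stick-breaking representation of \cite{PU}.
That representation was used to study regularity in \cite{GKM,WR}, and we take the separation of long and short sticks from \cite{WR}.

Section~\ref{sec:prelim} collects notation and the known results that we use.
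Section~\ref{sec:cont} presents the bounds on $\omega$ and their consequences.
Section~\ref{sec:smooth} concerns higher smoothness, and Section~\ref{sec:ex} gives examples.
The longer proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $X$ have generating triplet $(c_X,\sigma,\nu)$, and define $\psi$ by $\E e^{izX(s)}=e^{-s\psi(z)}$.
The following assumption is in force throughout.

\begin{assumption}\label{as:inf}
$X$ has infinite activities, that is, $\sigma>0$ or $\nu(\R)=\infty$.
\end{assumption}

Let $P_s$, $P_s^+$ and $\mu_s$ be the laws of $X(s)$, $X(s)^+$ and $M(s)$.
Let $\ee_q$ be an exponential variable with rate $q$, independent of $X$, and put $\ee=\ee_1$.
The laws of $X(\ee)$ and $M(\ee)$ are
\[
U=\int_0^\infty e^{-s}P_s\,ds,\qquad \mu=\int_0^\infty e^{-s}\mu_s\,ds .
\]
For $r>0$, let $\nu_r$ be the restriction of $\nu$ to $[r,\infty)$.

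For a finite measure $\vartheta$ on $\R$, let $\hat\vartheta(z)=\int e^{izy}\vartheta(dy)$, so that $\hat U=1/(1+\psi)$.
Let $Q(\vartheta;\delta)=\sup_x\vartheta([x,x+\delta])$ be its concentration function.
We often use the inequality
\begin{equation}\label{eq:conv}
Q(\vartheta*\vartheta';\delta)\le \vartheta'(\R)\,Q(\vartheta;\delta).
\end{equation}
It shows in particular that $Q(P_s;\delta)$ is non-increasing in $s$.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that does not depend on $\delta\in(0,1]$, or on the frequency $z$ where one is present.
We write $f\asymp g$ if $f\lesssim g\lesssim f$.
For $b\in[0,\infty]$, the product $(l-1)b$ is read as $0$ when $l=1$.

\subsection{Wiener--Hopf Factorization and Stick-Breaking Representation}

\begin{result}[Theorem VI.5 of \cite{Ber}; Theorem 6.15 of \cite{Kyp}]\label{res:WH}
Let $G=\inf\{s:M(s)=M(\ee_q)\}$.
The pairs $(G,M(\ee_q))$ and $(\ee_q-G,X(\ee_q)-M(\ee_q))$ are independent, and $X(\ee_q)-M(\ee_q)$ has the law of $\inf_{s\le\ee_q}X(s)$.
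For $\theta\ge0$,
\[
\E e^{-\theta M(\ee_q)}=\exp\Big(-\int_0^\infty\!\!\int_{(0,\infty)}(1-e^{-\theta y})\,\frac{e^{-qs}}{s}\,P_s(dy)\,ds\Big).
\]
The reciprocal of this function of $\theta$ is the Laplace exponent of a killed subordinator.
\end{result}

We record three consequences:
\begin{equation}\label{eq:WH}
\Re\hat\mu\ge0,\qquad |\hat\mu|\ge|1+\psi|^{-1},\qquad |\hat\mu|^2=(1+\psi)^{-1}\ \text{ if $X$ is symmetric.}
\end{equation}

Next, let $V_1,V_2,\dots$ be iid uniform on $(0,1)$.
Put $L_0=t$, $\ell_k=V_kL_{k-1}$ and $L_k=L_{k-1}-\ell_k$.
Given these lengths, let the $\xi_k$ be independent with laws $P_{\ell_k}$.

\begin{result}[Theorem 1 and Corollary 2 of \cite{PU}]\label{res:SB}
The pair $(M(t),M(t)-X(t))$ has the law of $(\sum_k\xi_k^+,\sum_k\xi_k^-)$.
If $t$ is replaced by $\ee$, the lengths $\ell_k$ form a Poisson point process with intensity $e^{-u}u^{-1}du$.
\end{result}

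Conditioning on the first stick gives
\begin{equation}\label{eq:first}
\mu_t=\frac1t\int_0^tP^+_{t-u}*\mu_u\,du .
\end{equation}

\subsection{Concentration Functions and the Riesz Projection}

Let $m_\delta(dz)=\delta\,dz/(\pi(1+\delta^2z^2))$, and let $\|\cdot\|_p$ denote the norm of $L^p(m_\delta)$.
This is a probability measure, and
\[
\int e^{-izx}\hat\vartheta(z)\,m_\delta(dz)=\int e^{-|y-x|/\delta}\vartheta(dy).
\]
The right-hand side lies between $e^{-1}\vartheta([x,x+\delta])$ and $4Q(\vartheta;\delta)$.
This gives the first two of the following Esseen-type inequalities.
The third follows by applying the second to the convolution of $\vartheta$ with its reflection:
\begin{equation}\label{eq:esseen}
Q(\vartheta;\delta)\le e\|\hat\vartheta\|_1,\qquad
\int\Re\hat\vartheta\,dm_\delta\le4Q(\vartheta;\delta),\qquad
\|\hat\vartheta\|_2^2\le4\vartheta(\R)Q(\vartheta;\delta).
\end{equation}
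For $p>0$ define
\[
I_p(\delta)=\int|1+\psi|^{-p}\,dm_\delta .
\]
Integrating over $|z|\le1$ shows that $\delta\lesssim I_p(\delta)$.
By monotone convergence, $I_p(\delta)/\delta$ increases to $\pi^{-1}\int|1+\psi(z)|^{-p}dz$ as $\delta\downarrow0$.

\begin{result}[M.~Riesz; Theorem 4.1 of \cite{Dur}]\label{res:riesz}
For $1<p<\infty$ there is a constant $C_p$ with the following property.
For every $\delta>0$ and all finite signed measures $\vartheta_+$ on $[0,\infty)$ and $\vartheta_-$ on $(-\infty,0]$,
\[
\|\hat\vartheta_+\|_p\le C_p\|\hat\vartheta_++\hat\vartheta_-\|_p+\Big|\int\hat\vartheta_-\,dm_\delta\Big| .
\]
\end{result}

To obtain this form, map the upper half-plane conformally onto the disc, sending $i/\delta$ to $0$.
Then $m_\delta$ becomes normalized arc length, $\hat\vartheta_+$ becomes a bounded analytic function, and $\hat\vartheta_-$ becomes the conjugate of one.
The Riesz projection of their sum is $\hat\vartheta_++\int\hat\vartheta_-\,dm_\delta$, and this projection is bounded on $L^p$.

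\section{Continuity of the Distribution of $M(t)$}\label{sec:cont}

\subsection{Upper and Lower Bounds}

Our main theorem needs nothing beyond Assumption~\ref{as:inf}.
The basic case is $l=1$ and $b=\infty$, in which part $(i)$ places no restriction on $\nu$ or on $x_0>0$.
Larger values of $l$ describe processes with bounded upward jumps, such as the truncated processes in \cite{WR}.

\begin{theorem}\label{thm:main}
Let $t>0$, and let $l\ge1$ be an integer.
\begin{enumerate}[$(i)$]
\item Suppose that $\nu((b,\infty))=0$ for some $b\in[0,\infty]$, and let $x_0>(l-1)b$.
For every integer $N\ge1$ there exist $r,c>0$ such that
\[
\omega(x_0,\delta)\lesssim Q\big(\mu*(U*\nu_r)^{*l};\delta\big)+I_N(\delta)+Q(P_{ct};\delta).
\]
\item Suppose that $X$ is not a subordinator. If $0<x_0<lr$, then
\[
Q\big(\mu*(U*\nu_r)^{*l};\delta\big)\lesssim\omega(x_0,\delta).
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proofmain}.
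The main term has a direct interpretation.
Each of the $l$ large jumps occurs at a random time, so the position before it contributes one factor $U$.
The supremum after the last jump contributes $\mu$.
The term $Q(P_{ct};\delta)$ cannot be dropped in general, because a subordinator with positive drift can have singular marginals while the other two terms are $O(\delta)$.

\subsection{A Necessary and Sufficient Condition}

The following condition is implied by Assumption 2 of \cite{WR}.

\begin{assumption}\label{as:lip}
There exist $C,\lambda>0$ such that, for every $s>0$, $X(s)$ has a density bounded by $C/(s^\lambda\wedge1)$.
\end{assumption}

\begin{theorem}\label{thm:iff}
Let Assumption~\ref{as:lip} hold, suppose that $X$ is not a subordinator, and let $t>0$ and $\theta\in(0,1]$.
The following are equivalent.
\begin{enumerate}[$(a)$]
\item For every $x_0>0$, the distribution function of $M(t)$ is $\theta$-H\"older on $[x_0,\infty)$.
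\item For every $r>0$, the distribution function of $\mu*U*\nu_r$ is $\theta$-H\"older on $\R$.
\end{enumerate}
In particular, $(a)$ does not depend on $t$.
The density of $M(t)$ is bounded on every $[x_0,\infty)$ if and only if every $\mu*U*\nu_r$ has a bounded density.
\end{theorem}

\begin{proof}
Clearly $Q(P_{ct};\delta)\lesssim\delta$.
Plancherel's identity and Assumption~\ref{as:lip} give $\int e^{-2s\Re\psi}dz\le2\pi C/(s^\lambda\wedge1)$.
Hence, for $N>\lambda$,
\[
\int(1+2\Re\psi)^{-N}dz=\frac1{(N-1)!}\int_0^\infty s^{N-1}e^{-s}\int e^{-2s\Re\psi}\,dz\,ds<\infty ,
\]
and so $I_N(\delta)\lesssim\delta$.
Theorem~\ref{thm:main}$(i)$ with $l=1$ now shows that $(b)$ implies $(a)$.
The converse follows from Theorem~\ref{thm:main}$(ii)$ with $x_0=r/2$.
\end{proof}

Proposition~\ref{prop:stable} makes condition $(b)$ explicit for perturbations of stable processes.
The next two consequences require no information about $\mu$.

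\begin{corollary}\label{cor:easy}
Let Assumption~\ref{as:lip} hold.
\begin{enumerate}[$(i)$]
\item If every $\nu_r$ has a bounded density, then $M(t)$ has a bounded density on every $[x_0,\infty)$.
\item If $\nu((b,\infty))=0$, $x_0>(l-1)b$ and $l\ne\lambda$, then $\omega(x_0,\delta)\lesssim\delta^{1\wedge(l/\lambda)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
As above, the two remainders in Theorem~\ref{thm:main}$(i)$ are $O(\delta)$ when $N>\lambda$.
Part $(i)$ follows from \eqref{eq:conv}.
For part $(ii)$, use \eqref{eq:conv} together with
\[
Q(U^{*l};\delta)\le\int_0^\infty\frac{s^{l-1}e^{-s}}{(l-1)!}\Big(1\wedge\frac{C\delta}{s^\lambda\wedge1}\Big)ds\lesssim\delta^{1\wedge(l/\lambda)}.\qedhere
\]
\end{proof}

\subsection{A Universal Modulus and an Integral Test}

We now drop Assumption~\ref{as:lip}.

\begin{theorem}\label{thm:universal}
Let $t,l,b,x_0$ be as in Theorem~\ref{thm:main}$(i)$.
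\begin{enumerate}[$(i)$]
\item There exists $c>0$ such that $\omega(x_0,\delta)\lesssim Q(\mu*U^{*l};\delta)+Q(P_{ct};\delta)$.
If $X$ is not a subordinator and $\nu$ has an atom in $(x_0/l,\infty)$, then $Q(\mu*U^{*l};\delta)\lesssim\omega(x_0,\delta)$.
\item If $X$ is symmetric, then $\omega(x_0,\delta)\lesssim I_{l+1/2}(\delta)$.
If in addition $\nu$ has an atom in $(x_0/l,\infty)$, then $\omega(x_0,\delta)\asymp I_{l+1/2}(\delta)$.
\end{enumerate}
Consequently, for symmetric $X$, the condition
\begin{equation}\label{eq:test}
\int_\R\frac{dz}{(1+\psi(z))^{l+1/2}}<\infty
\end{equation}
is sufficient for $M(t)$ to have a bounded density on $[x_0,\infty)$.
It is also necessary when $\nu$ has such an atom.
\end{theorem}

\begin{proof}
$(i)$ By \eqref{eq:WH} and \eqref{eq:esseen},
\[
I_{2l+2}(\delta)\le\|\hat\mu\hat U^l\|_2^2\le4Q(\mu*U^{*l};\delta).
\]
The upper bound follows from Theorem~\ref{thm:main}$(i)$ with $N=2l+2$ and \eqref{eq:conv}.
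For the lower bound, apply Theorem~\ref{thm:main}$(ii)$ with $r$ equal to the location of the atom.

$(ii)$ Put $p=2l+1$.
By \eqref{eq:WH}, $\hat U^l=|\hat\mu|^{2l}$ and $I_{l+1/2}(\delta)=\|\hat\mu\|_p^p$.
So \eqref{eq:esseen} gives $Q(\mu*U^{*l};\delta)\lesssim I_{l+1/2}(\delta)$.
It also gives $Q(P_{ct};\delta)\le e\|e^{-ct\psi}\|_1\lesssim I_{l+1/2}(\delta)$.

For the reverse bound, apply Result~\ref{res:riesz} to $\mu$ and its reflection.
This yields $\|\hat\mu\|_p\le(2C_p+1)\|\Re\hat\mu\|_p$.
Since $\Re\hat\mu\ge0$,
\[
\|\Re\hat\mu\|_p^p\le\int|\hat\mu|^{2l}\Re\hat\mu\,dm_\delta=\int\Re(\hat\mu\hat U^l)\,dm_\delta\le4Q(\mu*U^{*l};\delta).
\]
Thus $Q(\mu*U^{*l};\delta)\asymp I_{l+1/2}(\delta)$, and $(ii)$ follows from $(i)$.
The last assertion follows by letting $\delta\downarrow0$ in $I_{l+1/2}(\delta)/\delta$.
\end{proof}

\section{Smoothness of the Density of $M(t)$}\label{sec:smooth}

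For higher smoothness we need a pointwise lower bound on $\Re\psi$.
Such a bound holds under each of the sufficient conditions in Section 4 of \cite{WR}.

\begin{assumption}\label{as:smooth}
There exist $\alpha\in(0,2]$, $c>0$ and $b\in[0,\infty]$ such that the following hold.
\begin{itemize}
\item $\Re\psi(z)\ge c|z|^\alpha$ for all large $|z|$.
\item On $(b,\infty)$, the measure $\nu$ has a $C^\infty$ density whose derivatives of all orders are integrable on $(b',\infty)$ for every $b'>b$.
\end{itemize}
\end{assumption}

The second condition is void when $b=\infty$.
Nothing further is required of the jumps below $b$.
Define
\[
\rho=\liminf_{s\downarrow0}\frac1{\log(1/s)}\int_s^1\P(X(u)>0)\,\frac{du}u\in[0,1].
\]
This equals $\lim_{u\downarrow0}\P(X(u)>0)$ whenever that limit exists.

\begin{theorem}\label{thm:smooth}
Let Assumption~\ref{as:smooth} hold, let $t>0$, and let $l\ge1$ be an integer with $(l-1)b<\infty$.
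\begin{enumerate}[$(i)$]
\item For every $\chi\in C_c^\infty(((l-1)b,\infty))$ and every $\theta<\alpha(l+\rho)$,
\begin{equation}\label{eq:decay}
\E\big[\chi(M(t))e^{izM(t)}\big]=O(|z|^{-\theta})\qquad\text{as }|z|\to\infty .
\end{equation}
Hence, on $((l-1)b,\infty)$, $M(t)$ has a density that is locally of class $C^\gamma$ for every $0<\gamma<\alpha(l+\rho)-1$.
If $b=0$, the density is $C^\infty$ on $(0,\infty)$.
\item If both $X$ and $-X$ satisfy Assumption~\ref{as:smooth} with $b=0$, then $(M(t),M(t)-X(t))$ has a $C^\infty$ density on $(0,\infty)^2$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proofsmooth}.
Taking $l=1$ and $b=\infty$ shows that the density is continuous whenever $\alpha(1+\rho)>1$, with no further condition on $\nu$.
If $\sigma>0$, then $\alpha=2$ and $\rho=1/2$, so the density is $C^1$ and its derivative is locally H\"older of every order below one.
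Part $(ii)$ applies to tempered stable processes of positive index and to the normal inverse Gaussian and Meixner processes.

\section{Examples}\label{sec:ex}

Let $Z$ be strictly $\alpha$-stable with $\alpha<1$ and jumps of both signs, and put $\rho=\P(Z(1)>0)\in(0,1)$.
Let $J$ be an independent compound Poisson process with L\'evy measure $\nu_J$.
The process $X=Z+J$ has bounded $C^\infty$ transition densities and satisfies Assumption~\ref{as:lip} with $\lambda=1/\alpha$.
By Result~\ref{res:SB}, the law of $M(t)$ is absolutely continuous on $(0,\infty)$.

\begin{proposition}\label{prop:stable}
Let $X=Z+J$ and $t>0$.
\begin{enumerate}[$(i)$]
\item Suppose that $\alpha(1+\rho)<1$. The density of $M(t)$ is bounded on every $[x_0,\infty)$ if and only if
\[
\sup_{x\in\R}\int_{[r,\infty)}|x-y|^{\alpha(1+\rho)-1}\,\nu_J(dy)<\infty\qquad\text{for every }r>0 .
\]
\item If $\nu_J$ has an atom at $b>0$, then $\delta^{\alpha(l+\rho)}\lesssim\P(|M(t)-lb|\le\delta)$ for every $l\ge1$.
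\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:proofstable}.
If $\alpha(1+\rho)<1$ and the atoms of $\nu_J$ are dense in $(0,\infty)$, part $(ii)$ shows that the density of $M(t)$ is essentially unbounded on every subinterval of $(0,\infty)$.

\begin{remark}
Let $\nu_J$ be a point mass at $b$, so that Assumption~\ref{as:smooth} holds with these values of $\alpha$ and $b$.
Suppose that $\alpha(l+\rho)<1$, and take $\chi\ge0$ equal to one near $lb$.
If \eqref{eq:decay} held for some $\theta\in(\alpha(l+\rho),1)$, then \eqref{eq:esseen} would give $\P(|M(t)-lb|\le\delta)\lesssim\delta^\theta$.
This contradicts part $(ii)$.
So the exponent in Theorem~\ref{thm:smooth} is optimal whenever it is less than one.
We do not prove optimality for larger exponents.
\end{remark}

\begin{remark}
The analysis of barrier functionals in \cite[Proposition 3]{GMU} assumes that the distribution function of $M(t)$ is $\theta$-H\"older from the right at the barrier.
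Under Assumption~\ref{as:lip} with $\lambda\neq1$, Corollary~\ref{cor:easy} verifies this at every positive barrier, with $\theta=1\wedge(1/\lambda)$.
It gives $\theta=1$ if every $\nu_r$ has a bounded density.
The cited proposition then shows that the stick-breaking approximation with $m$ sticks falls on the wrong side of the barrier with probability $O(2^{-m\theta/(\theta+2)})$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We prepare three lemmas for the upper bound.
The first is the averaged first passage identity mentioned in the introduction.

\begin{lemma}\label{lem:kendall}
Let $T_a=\inf\{s:X(s)>a\}$. As measures on $(0,\infty)^2$,
\[
\int_0^\infty\P\big(T_a\in ds,\ X(T_a)\in dy\big)\,da=\frac ys\,P_s(dy)\,ds .
\]
\end{lemma}

\begin{proof}
Fix $q,\theta>0$ and write $M=M(\ee_q)$.
Almost surely $\{M>a\}=\{T_a<\ee_q\}$, and $X(T_a)=M(T_a)$ when $T_a<\infty$.
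By the strong Markov property and the memorylessness of $\ee_q$,
\[
\E[Me^{-\theta M}]=\int_0^\infty\E[e^{-\theta M};M>a]\,da
=\E[e^{-\theta M}]\int_0^\infty\E\big[e^{-qT_a-\theta X(T_a)};T_a<\infty\big]\,da .
\]
Differentiating the formula in Result~\ref{res:WH} with respect to $\theta$ gives
\[
\E[Me^{-\theta M}]=\E[e^{-\theta M}]\int_0^\infty\!\!\int_{(0,\infty)}e^{-qs-\theta y}\,\frac ys\,P_s(dy)\,ds .
\]
The two measures therefore have the same Laplace transform.
\end{proof}

The second lemma measures the smoothing produced by one passage.

\begin{lemma}\label{lem:gamma}
Let $Y$ be a L\'evy process with infinite activities, bounded jumps and exponent $\psi_Y$. Define
\[
\gamma_\pm(dy)=\I\{\pm y>0\}\,|y|\int_0^\infty\frac{e^{-s}}s\,\P(Y(s)\in dy)\,ds .
\]
These measures are finite, and for $1<p<\infty$,
\[
\|\hat\gamma_+\|_p\lesssim\big\||1+\psi_Y|^{-1/2}\big\|_p+\delta .
\]
\end{lemma}

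\begin{proof}
Finiteness follows from $\E|Y(s)|\le C(\sqrt s+s)$.
Since $\E[Y(s)e^{izY(s)}]=is\psi_Y'(z)e^{-s\psi_Y(z)}$, we have
\[
\hat\gamma_+-\hat\gamma_-=\frac{i\psi_Y'}{1+\psi_Y}.
\]
Let $\sigma_Y$ and $\nu_Y$ be the Gaussian coefficient and the L\'evy measure of $Y$. Then
\[
\psi_Y'(z)=-i\,\E Y(1)+\sigma_Y^2z+i\int y(1-e^{izy})\,\nu_Y(dy).
\]
We have $(\sigma_Y^2z)^2\le2\sigma_Y^2\Re\psi_Y(z)$.
Using $|1-e^{izy}|^2=2(1-\cos zy)$ and the Cauchy--Schwarz inequality, we also have
\[
\Big|\int y(1-e^{izy})\,\nu_Y(dy)\Big|^2\le2\Re\psi_Y(z)\int y^2\,\nu_Y(dy).
\]
Hence $|\psi_Y'|^2\lesssim|1+\psi_Y|$, and so $|\hat\gamma_+-\hat\gamma_-|\lesssim|1+\psi_Y|^{-1/2}$.

Next, apply Lemma~\ref{lem:kendall} to $-Y$.
The position at passage over $a$ is at least $a$, so
\[
\int\hat\gamma_-\,dm_\delta=\int e^{-|y|/\delta}\gamma_-(dy)\le\int_0^\infty e^{-a/\delta}\,da=\delta .
\]
Result~\ref{res:riesz} with $\vartheta_+=\gamma_+$ and $\vartheta_-=-\gamma_-$ completes the proof.
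\end{proof}

The third lemma compares fixed times with an exponential time.

\begin{lemma}\label{lem:time}
For each $t>0$ there is a finite measure $B$ such that, for every $v\in[t/2,t]$,
\[
\mu_v\le A_v+B*\mu ,
\]
where $A_v$ is a probability measure with $Q(A_v;\delta)\le Q(P_{t/4};\delta)$ for all $\delta$.
\end{lemma}

\begin{proof}
Use Result~\ref{res:SB} on $[0,v]$, and let $\kappa$ be the first index with $\ell_1+\dots+\ell_\kappa\ge t/4$.
Let $A_v$ be the law of $\xi_1+\dots+\xi_\kappa+\sum_{j>\kappa}\xi_j^+$.
Given all the lengths, $\xi_1+\dots+\xi_\kappa$ is independent of the last sum and has law $P_s$ for some $s\ge t/4$.
This proves the bound on $Q(A_v;\delta)$.
The part of $\mu_v$ on which $\xi_1,\dots,\xi_\kappa$ are all positive is at most $A_v$.

On the complementary event there is some $k$ with $\xi_k\le0$ and $\ell_1+\dots+\ell_{k-1}<t/4$.
The supremum then equals $\sum_{j<k}\xi_j^++\sum_{j>k}\xi_j^+$.
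We discard the condition $\xi_k\le0$.
On $\{\ell_1+\dots+\ell_{k-1}<t/4\}$, the joint density of $(\ell_1,\dots,\ell_{k-1},L_k)$ is at most $\prod_{j\le k}L_{j-1}^{-1}\le(4/t)^k$.
Given these variables, $\sum_{j>k}\xi_j^+$ has law $\mu_{L_k}$ and is independent of $\xi_1,\dots,\xi_{k-1}$.
Since $\int_0^t\mu_u\,du\le e^t\mu$, this part of $\mu_v$ is at most $B*\mu$ with
\[
B=e^t\sum_{k\ge1}\Big(\frac4t\Big)^k\int_{s_1+\dots+s_{k-1}<t/4}P^+_{s_1}*\dots*P^+_{s_{k-1}}\,ds_1\cdots ds_{k-1}.
\]
Here the integral for $k=1$ is the unit mass at zero.
The measure $B$ does not depend on $v$, and its total mass is $4e^{t+1}/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(i)$]
Put $n=2N$, and choose $r>0$ such that
\begin{equation}\label{eq:r}
(l-1)b+2r(n+l)<x_0 .
\end{equation}
Let $X'$ be obtained from $X$ by subtracting its jumps of size at least $r$.
Let $Y$ be obtained from $X'$ by subtracting its jumps of size at most $-r$.
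Write $P'_s$ and $U'$ for the laws of $X'(s)$ and $X'(\ee)$, and $\nu_-$ for the restriction of $\nu$ to $(-\infty,-r]$.
The exponents of $X'$ and $Y$ differ from $\psi$ by bounded functions, and all three have non-negative real parts. Therefore
\begin{equation}\label{eq:comp}
|1+\psi_{X'}|\asymp|1+\psi_Y|\asymp|1+\psi| .
\end{equation}

\medskip\noindent\textbf{Step 1: Decomposition of the path.}
We cut the path into consecutive stages.
At the start of each stage, draw an independent level $a$ uniformly from $(0,r)$.
The stage ends when $X$ first rises more than $a$ above its value at the start of the stage, or when it makes a jump of size at least $r$, whichever happens first.
The stage has type 2 if it ends with such a jump, and type 1 otherwise.
Let $K_i(ds,dy)$ be the sub-probability law of the duration and displacement of a stage, restricted to type $i$.

Before a stage ends, the path rises by at most $r$ within that stage.
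The displacement is at most $2r$ for type 1 and at most $r+b$ for type 2.
Let $S$ be the first time at which either $n$ stages of type 1 or $l$ stages of type 2 have been completed.
By \eqref{eq:r}, $\sup_{s<S}X(s)<x_0$.
So on $\{M(t)\ge x_0\}$ we have $S\le t$ and $M(t)=\sup_{S\le s\le t}X(s)$.
The strong Markov property gives, for every interval $I\subset[x_0,\infty)$,
\begin{equation}\label{eq:words}
\mu_t(I)\le\sum_w\int_{[0,t]\times\R}\mu_{t-s}(I-y)\,K_w(ds,dy).
\end{equation}
Here $w$ ranges over the finitely many possible sequences of types up to time $S$, and $K_w$ is the space-time convolution of the corresponding $K_i$.
Each $w$ has fewer than $n+l$ entries, and it contains either $n$ ones or $l$ twos.

\medskip\noindent\textbf{Step 2: Bounds for one stage.}
A stage of type 1 is a first passage of $X'$ over $a$, so Lemma~\ref{lem:kendall} applies to it.
For type 2 we use the compensation formula. This gives
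\begin{equation}\label{eq:K}
K_1(ds,dy)\le\frac{\I\{0<y\le2r\}}r\,\frac ys\,P'_s(dy)\,ds,\qquad
K_2(ds,dy)\le(P_s*\nu_r)(dy)\,ds .
\end{equation}
Put $\bar K_i=\int e^{-s}K_i(ds,\cdot)$. Then $\bar K_2\le U*\nu_r$.

Bounding the indicator of a jump of size at most $-r$ by the number of such jumps, we get
\[
P'_s\le\P(Y(s)\in\cdot)+s\,\nu_-*P'_s .
\]
Hence $\bar K_1\le\Gamma$, where $\Gamma=r^{-1}\gamma_++2\,\nu_-*U'$ and $\gamma_+$ is the measure of Lemma~\ref{lem:gamma} for $Y$.
By \eqref{eq:esseen}, that lemma and \eqref{eq:comp},
\begin{equation}\label{eq:Gamma}
Q(\Gamma^{*n};\delta)\le e\|\hat\Gamma\|_n^n\lesssim I_{n/2}(\delta)+\delta^n\lesssim I_N(\delta).
\end{equation}

\medskip\noindent\textbf{Step 3: The contribution of $s\le t/2$.}
Let $I$ have length $\delta$, and apply Lemma~\ref{lem:time} to $\mu_{t-s}$ in \eqref{eq:words}.
Since $K_w$ has mass at most one, the measures $A_{t-s}$ contribute at most $Q(P_{t/4};\delta)$ for each $w$.
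The remaining part is at most $e^t(\bar K_w*B*\mu)(I)$, where $\bar K_w$ is the convolution of the $\bar K_i$ along $w$.
This convolution contains a factor $\bar K_1^{*n}\le\Gamma^{*n}$ or a factor $\bar K_2^{*l}\le(U*\nu_r)^{*l}$.
By \eqref{eq:conv} and \eqref{eq:Gamma}, the remaining part is therefore
\[
\lesssim I_N(\delta)+Q\big(\mu*(U*\nu_r)^{*l};\delta\big).
\]

\medskip\noindent\textbf{Step 4: The contribution of $t/2<s\le t$.}
Put $c=1/(2(n+l))\le1/4$.
One of the stages has a duration $u\in[ct,t]$.
For such $u$ we have $P'_u\le e^{t\nu_r(\R)}P_u$.
So \eqref{eq:K} bounds $K_1(du,\cdot)$ by a constant times $P_u\,du$, and $K_2(du,\cdot)$ by $P_u*\nu_r\,du$.
Fix $u$ and the durations and displacements of the other stages, and integrate over the displacement of this stage first.
By \eqref{eq:conv}, the total contribution is $\lesssim\int_{ct}^tQ(P_u;\delta)\,du\lesssim Q(P_{ct};\delta)$.

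Adding the bounds from Steps 3 and 4 completes the proof.
\end{proof}

For the lower bound, fix $r>2\eta>0$ and define
\[
U_\circ=\int_0^{t/(2l)}\P\Big(X(s)\in\cdot\,,\ \sup_{u\le s}|X(u)|<\eta\Big)ds,\qquad
\mu_\circ=\int_0^{t/4}\mu_u\,du .
\]

\begin{lemma}\label{lem:lower}
If $X$ is not a subordinator, there is $c>0$ such that $\mu_t\ge c\,\mu_\circ*(U_\circ*\nu_r)^{*l}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 24.11]{Sato}, $\P(X(s)<0)>0$ for every $s>0$.
This probability is lower semicontinuous in $s$, so it is bounded away from zero on $[t/4,t]$.
By \eqref{eq:first}, there is $c>0$ such that for all $v\in[t/2,t]$,
\begin{equation}\label{eq:muv}
\mu_v\ge\frac1v\int_0^{t/4}\P(X(v-u)<0)\,\mu_u\,du\ge c\,\mu_\circ .
\end{equation}

Let $S_0=0$, and let $S_1<S_2<\cdots$ be the times of the jumps of size at least $r$.
Consider the event that, for each $j\le l$, we have $S_j-S_{j-1}\le t/(2l)$ and $|X(u)-X(S_{j-1})|<\eta$ for all $u\in[S_{j-1},S_j)$.
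A path that stays within $\eta$ of its starting point makes no jump of size at least $r$.
So, by the compensation formula and the strong Markov property, the law of $X(S_l)$ restricted to this event is $(U_\circ*\nu_r)^{*l}$.

On this event $S_l\le t/2$.
Since $r>2\eta$, the value $X(S_l)$ exceeds all earlier values of $X$.
Hence, given the past, $M(t)-X(S_l)$ has law $\mu_{t-S_l}$, and \eqref{eq:muv} applies.
\end{proof}

\begin{lemma}\label{lem:local}
There are finite measures $B_1$ and $B_2$ such that $U\le U_\circ*B_1$ and $\mu\le\mu_\circ*B_2$.
\end{lemma}

\begin{proof}
Let $S$ be the minimum of $t/(2l)$ and the exit time of $X$ from $(-\eta,\eta)$.
The strong Markov property gives $U\le U_\circ+D_1*U$, where $D_1=\E[e^{-S};X(S)\in\cdot\,]$.
Since $S>0$, the mass of $D_1$ is less than one.
Iterating gives the first claim with $B_1=\sum_{k\ge0}D_1^{*k}$.

Now let $S=\inf\{u>t/8:X(u)>M(t/8)\}$, and let $G$ be as in Result~\ref{res:WH} with $q=1$.
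On $\{G>t/8\}$ we have $S\le\ee$ and $X(S)=M(S)$.
So the part of $\mu$ on this event is at most $D_2*\mu$, where $D_2=\P(X(S)\in\cdot\,,S\le\ee)$ has mass at most $e^{-t/8}$.
For the other part, the independence in Result~\ref{res:WH} gives
\[
\P\big(M(\ee)\in\cdot\,,G\le t/8\big)\,\P(\ee-G\le t/8)\le\P\big(M(\ee)\in\cdot\,,\ee\le t/4\big)\le\mu_\circ .
\]
Moreover $\P(\ee-G\le t/8)\ge\P(\ee\le t/8)>0$.
Thus $\mu\le C\mu_\circ+D_2*\mu$, and we iterate as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(ii)$]
Choose $\eta\in(0,r/2)$ with $l(r-\eta)>x_0$.
The measure $\mu_\circ*(U_\circ*\nu_r)^{*l}$ is then carried by $[x_0,\infty)$.
Lemma~\ref{lem:local}, inequality \eqref{eq:conv} and Lemma~\ref{lem:lower} give
\[
Q\big(\mu*(U*\nu_r)^{*l};\delta\big)\lesssim Q\big(\mu_\circ*(U_\circ*\nu_r)^{*l};\delta\big)\lesssim\omega(x_0,\delta).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}\label{sec:proofsmooth}

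We first bound multiplicative functionals of the sticks at a fixed time.

\begin{lemma}\label{lem:prod}
Let $f:(0,\infty)\to[0,F]$ be measurable, with $\int_0^1|f(u)-1|\,du/u<\infty$.
For the sticks on $[0,t]$,
\[
\E\prod_kf(\ell_k)\le\frac{Fe^t}t\exp\Big(\int_0^\infty(f(u)-1)\,\frac{e^{-u}}u\,du\Big).
\]
\end{lemma}

\begin{proof}
Call the left-hand side $\Phi(t)$.
Conditioning on the first stick gives
\[
\Phi(t)=\frac1t\int_0^tf(t-v)\Phi(v)\,dv\le\frac{Fe^t}t\int_0^\infty e^{-v}\Phi(v)\,dv .
\]
The last integral is the generating functional of the Poisson process in Result~\ref{res:SB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\chi$ be supported in $[x_1,x_2]$ with $x_1>(l-1)b$.
Choose $b'>b$ and $\eta>0$ such that $(l-1)b'+2\eta<x_1$; if $b=\infty$, put $b'=\infty$.
Using a smooth cutoff, write $\nu=\nu^{\rm sm}+\nu'$ with two non-negative terms.
Here $\nu'((b',\infty))=0$, and $\nu^{\rm sm}$ is a finite measure whose density has bounded derivatives of all orders on $\R$.
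If $b=\infty$, then $\nu^{\rm sm}=0$.

Fix $\epsilon\in(0,1)$. For large $|z|$ put
\[
h=|z|^{-(1-\epsilon)},\qquad s=h^\alpha .
\]
We realize $M(t)$ as $M=\sum_k\xi_k^+$, and generate each $\xi_k$ together with its jumps from $\nu^{\rm sm}$ and $\nu'$.
Call stick $k$ \emph{long} if $\ell_k>s$, and \emph{short} otherwise.
Call it \emph{regular} if it is long or contains a jump from $\nu^{\rm sm}$.
Let $K$ be the number of regular sticks.

Apply Lemma~\ref{lem:prod} with $f(u)=e$ for $u>s$ and $f(u)=1+(e-1)(1-e^{-u\nu^{\rm sm}(\R)})$ for $u\le s$. This gives
\begin{equation}\label{eq:Kmom}
\E e^K\lesssim s^{-(e-1)},\qquad\text{and hence}\qquad \E K\lesssim\log(1/s).
\end{equation}

\medskip\noindent\textbf{Step 1: A regular stick with a large increment gives rapid decay.}
Condition on the lengths and on the number of $\nu^{\rm sm}$-jumps in each stick.
The increments remain independent.
The increment of each regular stick has a smooth density $p$ with
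\begin{equation}\label{eq:deriv}
\sup_y|p^{(j)}(y)|\le C_jh^{-j-1}\qquad\text{for all }j\ge0 .
\end{equation}
For a stick containing a $\nu^{\rm sm}$-jump, this follows from the smoothness of $\nu^{\rm sm}$.
For any other regular stick, the characteristic function at $v$ is bounded by $C\exp(-cs|v|^\alpha)$, because removing $\nu^{\rm sm}$ changes $\psi$ by a bounded function.
Fourier inversion then gives \eqref{eq:deriv}.

Let $g:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
Put $g_k=g(\xi_k/h)$.
With all indices ranging over the regular sticks,
\begin{equation}\label{eq:tele}
1=\sum_kg_k\prod_{i<k}(1-g_i)+\prod_k(1-g_k).
\end{equation}
Multiply \eqref{eq:tele} by $\chi(M)e^{izM}$ and take expectations.
In the $k$-th summand, condition also on the increments other than $\xi_k$.
Where $g_k\ne0$ we have $M=\xi_k+R$, with $R\ge0$ fixed by the conditioning.
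The conditional expectation is thus bounded in modulus by
\[
\Big|\int g(y/h)\,\chi(y+R)\,p(y)\,e^{izy}\,dy\Big| .
\]
The integrand is smooth and supported in $[h,x_2]$.
Integrating by parts $j$ times and using \eqref{eq:deriv} bounds this by $C_j'|z|^{-j}h^{-j-1}\le C_j'|z|^{1-\epsilon j}$.
By \eqref{eq:Kmom}, the sum in \eqref{eq:tele} contributes less than any power of $|z|^{-1}$.

The last product in \eqref{eq:tele} contributes at most $\sup|\chi|\cdot\P(E)$, where
\[
E=\{M\ge x_1,\ \text{and }\xi_k\le2h\text{ for every regular stick}\}.
\]

\medskip\noindent\textbf{Step 2: The probability of $E$.}
Fix $r>0$ with $\eta/(4r)\ge l+1$.
Let $Y$ be obtained from $X$ by subtracting all $\nu^{\rm sm}$-jumps and all $\nu'$-jumps of modulus at least $r$.
Let $\zeta_k$ be the part of $\xi_k$ that comes from $Y$.
Let $H$ be the total number of $\nu'$-jumps of size at least $r$ in the short sticks.
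On $E\cap\{H\le l-1\}$,
\[
M\le2hK+(l-1)b'+\sum_{\rm short}\zeta_k^+ .
\]
Hence $E\subset E_1\cup E_2\cup E_3$, where
\[
E_1=\{2hK>\eta\},\qquad E_2=\Big\{\sum_{\rm short}\zeta_k^+>\eta\Big\},\qquad
E_3=\{H\ge l,\ \xi_k\le2h\text{ for every long stick}\}.
\]

By \eqref{eq:Kmom}, $\P(E_1)\lesssim e^{-\eta/(2h)}s^{-(e-1)}$, which is smaller than any power of $s$.

For $E_2$, put $\beta=\log(1/s)/(4r)$ and $\Lambda(v)=\log\E e^{vY(1)}$.
The jumps of $Y$ are bounded by $r$, so for small $s$,
\[
|\Lambda(\beta)|+|\Lambda(2\beta)|\lesssim\beta^2e^{2r\beta}\lesssim1/s .
\]
It follows that, for $u\le s$,
\[
\E\big(e^{\beta Y(u)}-1\big)^2=e^{u\Lambda(2\beta)}-2e^{u\Lambda(\beta)}+1\lesssim u/s .
\]
Therefore $f(u)=\E e^{\beta Y(u)^+}$ satisfies $1\le f(u)\le1+C\sqrt{u/s}$ for $u\le s$.
Put $f(u)=1$ for $u>s$.
Markov's inequality and Lemma~\ref{lem:prod} give $\P(E_2)\lesssim e^{-\beta\eta}\le s^{l+1}$.

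For $E_3$, use $\I\{H\ge l\}\le s^ls^{-H}$ and apply Lemma~\ref{lem:prod} with
\[
f(u)=\begin{cases}\exp\big(u\,\nu'([r,\infty))\,(s^{-1}-1)\big),&u\le s,\\ \P(X(u)\le2h),&u>s.\end{cases}
\]
Both $f$ and $\int_0^s(f(u)-1)\,du/u$ are bounded uniformly in $s$.
Since $\int_0^1(1-e^{-u})\,du/u<\infty$, we obtain
\[
\P(E_3)\lesssim s^l\exp\Big(-\int_s^1\P(X(u)>2h)\,\frac{du}u\Big).
\]
For $u\le1$, the density of $X(u)$ is at most $Cu^{-1/\alpha}$. Hence
\[
\int_s^1\P(0<X(u)\le2h)\,\frac{du}u\lesssim hs^{-1/\alpha}=1 .
\]
By the definition of $\rho$, this gives $\P(E_3)\le s^{l+\rho-o(1)}$ as $s\downarrow0$.

\medskip\noindent\textbf{Step 3: Conclusion.}
We have shown that $\P(E)\le s^{l+\rho-o(1)}$, where $s=|z|^{-\alpha(1-\epsilon)}$.
Since $\epsilon$ is arbitrary, \eqref{eq:decay} follows.
The statement about the density follows by Fourier inversion.
If $b=0$, every $l$ is allowed. This proves $(i)$.

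For $(ii)$, let $\chi\in C_c^\infty((0,\infty)^2)$ and $M^-=\sum_k\xi_k^-$.
Consider $\E[\chi(M,M^-)e^{iz_1M+iz_2M^-}]$ with $|z_1|\ge|z_2|$, and repeat the argument with $z=z_1$.
Step 1 is unchanged, because $M^-$ does not depend on $\xi_k$ where $g_k\ne0$.
Step 2 uses only that $M$ is bounded below on the support of $\chi$.
So the expectation is smaller than any power of $|z_1|^{-1}$, uniformly in $z_2$.
When $|z_2|>|z_1|$, apply the same argument to $-X$.
The Fourier transform therefore decays rapidly on $\R^2$, and $(ii)$ follows from Result~\ref{res:SB}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stable}}\label{sec:proofstable}

We use the following facts about $Z$.
The density of $Z(1)$ is continuous, strictly positive, and at most $C(1\wedge|y|^{-1-\alpha})$.
By \cite[Theorem 1]{DS}, the supremum of $Z$ on $[0,1]$ has a continuous density on $(0,\infty)$.
That density is asymptotic to a positive multiple of $y^{\alpha\rho-1}$ at zero, and of $y^{-1-\alpha}$ at infinity.

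\begin{proof}[Proof of part $(i)$]
Put $q=1+\nu_J(\R)$, and let $U^Z$ and $\mu^Z$ be the laws of $Z$ and of its supremum at time $\ee_q$.
Restricting to the event that $J$ has no jump before $\ee$ gives $U\ge U^Z/q$ and $\mu\ge\mu^Z/q$.

In the other direction, let $S_0=0$ and let $S_1<S_2<\cdots$ be the jump times of $J$.
These times cut $[0,\ee]$ into finitely many pieces.
On $\{S_k<\ee\}$ and given the past, the piece that starts at $S_k$ has an exponential length with rate $q$, and $X$ moves as $Z$ during it.
Now $X(\ee)$ is the endpoint of one piece, and $M(\ee)$ is the supremum over one piece.
Hence $U\le B*U^Z$ and $\mu\le B*\mu^Z$, where $B=\sum_k\P(X(S_k)\in\cdot\,,S_k<\ee)$ is finite.

The stable part of $\nu_r$ has a bounded density.
By Theorem~\ref{thm:iff}, it therefore remains to decide when $\mu^Z*U^Z*\nu_J|_{[r,\infty)}$ has a bounded density.

By scaling and the facts above, $U^Z$ has a density bounded by $C|y|^{\alpha-1}$ on $\R$, and $\mu^Z$ has a density bounded by $Cy^{\alpha\rho-1}$ on $(0,\infty)$.
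Matching lower bounds hold near zero.
Since $\alpha(1+\rho)<1$, the density of $\mu^Z*U^Z$ is at most $C|y|^{\alpha(1+\rho)-1}$ on $\R$, with a matching lower bound near zero.
As $\nu_J$ is finite, the convolution in question has a bounded density exactly when the integral in the statement is essentially bounded in $x$.
That integral is lower semicontinuous in $x$, so its essential supremum equals its supremum.
\end{proof}

\begin{proof}[Proof of part $(ii)$]
It suffices to consider small $\delta$.
Use Lemma~\ref{lem:lower} with $r=b$ and $\eta=b/4$.
With positive probability $J$ has no jump in $[0,t]$, and on that event $X=Z$.

Choose $s_0>0$ such that $\P(\sup_{u\le s_0}|Z(u)|\le1)\ge1/2$.
Integrating over $s\le s_0\delta^\alpha$ in the definition of $U_\circ$ and using scaling gives $\delta^\alpha\lesssim U_\circ([-\delta,\delta])$.
Also,
\[
\delta^{\alpha\rho}\lesssim\P\Big(\sup_{u\le t}Z(u)\le\delta\Big)\lesssim\mu_\circ([0,\delta]).
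\]
Since $\nu_b$ has an atom at $b$, Lemma~\ref{lem:lower} yields
\[
\delta^{\alpha l+\alpha\rho}\lesssim\P\big(|M(t)-lb|\le(l+1)\delta\big).
\]
Replacing $\delta$ by $\delta/(l+1)$ completes the proof.
\end{proof}

\end{document}
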